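\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}
\title{Frozen percolation in dimension three and higher: existence after a small dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In frozen percolation, edges open at independent uniform times, and a cluster stops growing when it becomes infinite. This process exists on the binary tree but not on $\Z^2$, and its existence on $\Z^d$, $d \geq 3$, is an open problem. We show that for every $d \geq 3$ and $\epsilon>0$, it exists on a translation-invariant random subgraph of $\Z^d$ that contains each edge with probability at least $1-\epsilon$. Gelation is then gradual, as on the tree: infinitely many clusters of density zero freeze, at times whose distribution has no atom. The process is a limit of time discretizations. In the plane, such a limit has at most two frozen clusters, whatever the invariant subgraph. On $\Z^d$ itself, we prove that it can break the rule of frozen percolation only while no vertex freezes anywhere.
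\end{abstract}

\section{Introduction}

\subsection{Frozen percolation}

Aldous \cite{Al} proposed frozen percolation as a model of gelation in which the gel takes no further part in the reaction. The edges of a graph carry independent clocks $\tau_e$, uniform on $[0,1]$. All edges start closed, and $e$ opens at time $\tau_e$ unless one of its endpoints already lies in an infinite open cluster. An infinite cluster is thus frozen from the moment when it appears.

This description is circular, so the first question is whether any process obeys it. Aldous constructed one on the binary tree (it is not a function of the clocks \cite{RST}). It displays self-organized criticality: after the percolation threshold, thin infinite clusters keep forming, and they hold the rest of the system at its critical point. On $\Z^2$ there is no such process, as Benjamini and Schramm observed (see \cite[Section 5.1]{Al} and \cite{BT}). For $\Z^d$ with $d \geq 3$ the question is open \cite{RST,RSY}. A first step was made in \cite{ADKS}: in high dimensions, the lattice percolates again soon after a slightly supercritical infinite cluster has been removed.

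The failure in the plane has been studied by freezing clusters when their diameter \cite{BLN,Ki} or their volume \cite{BN,BKN} reaches a large value $N$. For the volume, van den Berg and Nolin \cite{BN} found that clusters freeze in succession, each in a hole of the previous one, and that in boxes of certain exceptional sizes the origin freezes with non-vanishing probability. On the whole triangular lattice this probability tends to $0$, by a theorem of van den Berg, Kiss and Nolin \cite{BKN}. Frozen clusters of vanishing density wall a typical vertex into a cluster that is large, but too small to freeze. As $N \to \infty$ the walls recede, and leave behind an infinite cluster that never freezes. In any dimension, a construction by approximation has to rule out such walls. We do this for $d \geq 3$, after deleting an arbitrarily small proportion of the edges.

Let $\Gamma$ be a translation-invariant random subgraph of $\Z^d$, $d \geq 2$, containing all the vertices. Given $\Gamma$, its edges receive i.i.d.\ uniform clocks, and we set $\tau_e=\infty$ for $e \notin \Gamma$. A \emph{frozen percolation} on $\Gamma$ is a random set $A$ of edges of $\Gamma$, coupled with the clocks, such that a.s., for every $e \in \Gamma$,
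\begin{equation} \label{rule}
e \in A \iff \text{no endpoint of $e$ is in an infinite cluster of } \{f \in A : \tau_f<\tau_e\}.
\end{equation}

We approximate it by restricting the times at which freezing may occur, as R\'ath, Swart and Sz\H{o}ke \cite{RSS} do on trees. In the $n$th \emph{discretized process}, at each multiple of $2^{-n}$ in $(0,1)$, all vertices of infinite open clusters are declared frozen. An edge opens at its clock time unless one of its endpoints was frozen earlier. Let $A$ be the set of edges that open, and let $Z_t$ be the set of vertices frozen by time $t$, for $t$ in the set $\DD$ of dyadic rationals in $(0,1)$. The law $\PP_n$ of $(\tau,A,(Z_t)_{t \in \DD})$ lives on a compact space. We call any subsequential limit $\PP$ of these laws a \emph{limit process}.

The \emph{freezing time} of a vertex $x$ is $T(x)=\inf\{t \in \DD : x \in Z_t\}$, with $\inf \emptyset=1$. We say that $x$ is frozen if $T(x)<1$, and we write $A_t=\{e \in A : \tau_e \leq t\}$. It is easy to check (Lemma \ref{lem_edge}) that a limit process satisfies \eqref{rule} provided that a.s.,
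\begin{equation} \label{finite}
\text{for all $x$ and all $t<T(x)$, the cluster of $x$ in $A_t$ is finite.}
\end{equation}
The whole difficulty lies in \eqref{finite}.

\subsection{Statement of results}

We denote by $p_c$ the bond percolation threshold of $\Z^d$. We let $\nu$ be the empirical distribution of the freezing times, that is, the limit as $r \to \infty$ of the law of $T(x)$ for $x$ uniform in $[-r,r]^d$. It exists a.s.\ by the ergodic theorem, and it may be random. Our first result holds for every $\Gamma$, and the three theorems rest on it.

\begin{proposition} \label{prop_ends}
In every limit process, a.s.\ all frozen clusters have one end.
\end{proposition}

The main result is the following.

\begin{theorem} \label{thm_main}
Let $d \geq 3$ and $\epsilon>0$. There is an ergodic translation-invariant random subgraph $\Gamma$ of $\Z^d$, containing each edge with probability at least $1-\epsilon$, on which every limit process has a.s.\ the following properties.
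\begin{enumerate}[(i)]
\item It satisfies \eqref{rule}. Hence, frozen percolation exists on $\Gamma$.
\item The measure $\nu$ has no atom in $[0,1)$, and $0=\nu([0,p_c])<\nu([0,p_c+\epsilon])$. Infinitely many clusters freeze, and each of them has density zero.
\item For all but countably many $s<1$ in the support of $\nu$, the graph left unfrozen at time $s$ is critical: the edges with both endpoints in $\{T>s\}$ and with clocks at most $s'$ form an infinite cluster if and only if $s'>s$.
\end{enumerate}
\end{theorem}

Existence alone could be obtained trivially, by cutting $\Z^d$ into finite pieces. Parts (ii) and (iii) say that the process on $\Gamma$ gels gradually, and is critical while it does so. We know of no earlier example of this behavior on a graph of bounded degree and polynomial growth. The next theorem shows that the assumption $d \geq 3$ is needed.

\begin{theorem} \label{thm_plane}
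On any translation-invariant random subgraph of $\Z^2$, every limit process has a.s.\ at most two frozen clusters.
\end{theorem}

On the undiluted lattice, we obtain that \eqref{finite} can fail only during a pause of the entire system.

\begin{theorem} \label{thm_lattice}
Let $\Gamma=\Z^d$, $d \geq 2$. In every limit process, a.s.\ the following holds. If $x$ is in an infinite cluster of $A_t$ and $t<T(x)$, then no vertex has its freezing time in $(t,T(x))$.
\end{theorem}

Since $A_t$ has no infinite cluster for $t<p_c$, this has the following consequence.

\begin{corollary}
A limit process on $\Z^d$ whose freezing times are a.s.\ dense in $(p_c,1)$ is a frozen percolation.
\end{corollary}

\begin{remark}
We do not settle the existence problem on $\Z^d$ itself. The graph in Theorem \ref{thm_main} is built for the purpose, and our estimates degenerate as $\epsilon \to 0$. We also do not prove that the support of $\nu$ contains an interval.
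\end{remark}

Outside a sparse set, $\Gamma$ is an independent dilution of $\Z^d$. The sparse set carries a hierarchy of long thick lanes, arranged like Leighton's tree of meshes \cite{Le}. Lanes are joined to one another, and to the rest of the lattice, by single edges that are present with small probability. Most lanes are isolated, so they never freeze, and a few changes would turn a chain of them into a wire passing over any wall. Many large clusters would therefore produce many pivotal edges, which a two-ghost inequality forbids. That inequality is due to Hutchcroft \cite{Hu1}, after Aizenman, Kesten and Newman \cite{AKN}, and our use of it follows his treatment of long-range percolation \cite{Hu2}. This argument only controls clusters that reach the entrances of the lanes. Proposition \ref{prop_ends} gives the finite energy property needed to control all clusters.

\section{Percolation preliminaries}

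\subsection{Notations}

We write $B(r)=[-r,r]^d$ and $B(x,r)=x+B(r)$. An edge \emph{touches} a set $S$ of vertices if it has an endpoint in $S$, and $F \setminus S$ is the graph $F$ with the vertices of $S$ removed. The density of an invariant random set $X \subseteq \Z^d$ is denoted by $\dens X$. It is the conditional probability of $\{0 \in X\}$ given the invariant events. We use the mass transport principle freely.

It is convenient to generate $\Gamma$ in two steps. An \emph{environment} is a random point $\sigma$, with invariant law, of a compact metric space on which $\Z^d$ acts. It determines numbers $q_e \in [0,1]$ in a translation-covariant way. Given $\sigma$, the clocks are independent, and $\tau_e$ is uniform on $[0,1]$ with probability $q_e$, and infinite otherwise. Every invariant $\Gamma$ arises in this way (take $\sigma=\Gamma$). We include $\sigma$ in the data of which we take limits, and $n$ always tends to infinity along the chosen subsequence.

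An event is \emph{local} if it depends only on $(\sigma,\tau)$ and on finitely many coordinates of $A$ and $(Z_t)$. Since the law of $(\sigma,\tau)$ does not depend on $n$, we have $\PP_n(E) \to \PP(E)$ for every local event $E$.

Fix $t \in \DD$, and take $n$ so large that $t$ is a multiple of $2^{-n}$. We set $\omega_e=\mathbf{1}\{\tau_e \leq t\}$, and we call $\xi_t=(\sigma,\omega,A_t,Z_t)$ the \emph{state} at time $t$. Let $F_t$ be the graph formed by $Z_t$ and the edges of $A$ that touch it. Its components are clusters of $A$, they are contained in $Z_t$, and they are infinite. For $x \notin Z_t$, let $C_t(x)$ be the cluster of $x$ in $A_t$, which is also its $\omega$-cluster in $\Z^d \setminus Z_t$. For $x \in Z_t$, we set $C_t(x)=\emptyset$. These descriptions are valid under $\PP_n$ and pass to the limit. Under $\PP_n$, all the sets $C_t(x)$ are finite.

\subsection{Classical results}

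We rely on the following facts.
\begin{enumerate}[(i)]
\item In a translation-invariant bond percolation on $\Z^d$, a.s.\ every cluster has at most two ends. This is the Burton--Keane argument \cite{BK1}, and it does not need finite energy (see \cite[Section 5]{BLPS}).

\item For Bernoulli percolation with $p<p_c$, the expected cluster size $\chi(p)$ is finite. For $d \geq 3$ and $p>p_c$, all sufficiently thick slabs percolate \cite[Chapters 5 and 7]{Gr}.

\item For $d \geq 3$ and $p>p_c$, the following has probability tending to $1$ as $L \to \infty$: a cube of side $L$ contains a cluster that crosses it in all directions, and no other cluster of diameter at least $L/4$ (see \cite{Pi} and \cite[Section 7.4]{Gr}).

\item Let $H$ be a translation-invariant event of $\xi_t$. For every $r$, it coincides a.s.\ with an event that depends only on $\sigma$ and on the state outside $B(r)$. This is seen by approximating $H$ with cylinder events translated far away, as in \cite[Proposition 14.9]{Ge}.
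\end{enumerate}

We use (iii) through a standard consequence.

\begin{lemma} \label{lem_box}
Let $d \geq 3$ and $p>p_c$. There are $L$ and $c_0>0$ such that, for all integers $1 \leq w \leq \ell \leq 2^w$, any two vertices of $[0,L\ell) \times [0,Lw) \times [0,L)^{d-2}$ are connected inside this box with probability at least $c_0$.
\end{lemma}

\begin{proof}
Take $L$ even, and cover the box by cubes of side $L$ placed at the multiples of $L/2$. They form a $(2\ell-1) \times (2w-1)$ array. Call a cube bad if it fails the property in (iii). The crossing clusters of two neighboring cubes that are not bad intersect. If two given cubes are not joined by a path of such cubes, then some $*$-connected set of $k \geq 1$ bad cubes contains one of them or separates them. Either $k \geq w$, or this set is within distance $k$ of one of the two cubes. As $\ell \leq 2^w$, there are at most $C^k$ such sets of size $k$, and each contains at least $k/4$ disjoint cubes. For $L$ large, the two cubes are therefore joined by an open path in the box with probability at least $1/2$. By Harris' inequality, we can ask in addition that all edges of these two cubes be open, at a bounded cost.
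\end{proof}

\subsection{Local modifications}

Changing a clock usually affects the process in an uncontrolled way. We record three situations in which it does not. The first gives a lattice version of the Markov property of the mean-field model \cite{Ra,RSY}.

\begin{lemma} \label{lem_edge}
\begin{enumerate}[(a)]
\item Under $\PP_n$ and under $\PP$, given $\sigma$, $Z_t$ and the states of the edges touching $Z_t$, the other variables $\omega_e$ are independent, with parameters $q_e t$. This remains true after conditioning on an invariant event of $\xi_t$.
\item Under $\PP$, a.s.\ $A=\{uv : \tau_{uv}<T(u) \wedge T(v)\}$, the function $T$ is constant on the clusters of $A$, and \eqref{finite} implies \eqref{rule}.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a discretized process and an edge $e=uv$. Let $S_u$ and $S_v$ be the freezing times of $u$ and $v$ when $\tau_e$ is replaced by $\infty$, and let $s=S_u \wedge S_v$. If $\tau_e>s$, then $e$ never opens and nothing changes. If $\tau_e \leq s$, then $e$ opens, but at each multiple of $2^{-n}$ before $s$ it only joins finite clusters. The sets frozen before $s$ are then unchanged, and $T(u)=T(v)=s$.

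Hence, the event $\{u,v \notin Z_t\}=\{s>t\}$ does not depend on $\tau_e$. On this event, neither do $Z_t$ and the states of the other edges. So $\omega_e$ has parameter $q_e t$ given all the rest of $\xi_t$. This is an identity between expectations of local functions, so it passes to the limit, and by (iv) it survives conditioning on an invariant event. Applying it to every edge of a finite set gives (a).

We have also seen that $T(u) \in \{S_u,S_v\}$, so $\PP_n(|\tau_e-T(u)| \leq \eta) \leq 4\eta$ for all $\eta>0$. In the limit $\tau_e \neq T(u)$ a.s., which gives the description of $A$. The constancy of $T$ holds under $\PP_n$ and passes to the limit. If $T(u)<\tau_e<\infty$, then $u$ is frozen, and its cluster is infinite with all its clocks below $\tau_e$. If $\tau_e<T(u) \wedge T(v)$, then \eqref{finite} says that both endpoints are in finite clusters at time $\tau_e$. This proves \eqref{rule}.
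\end{proof}

We call (a) the \emph{Markov property}. For a finite set $S$ of vertices, we introduce the events
\begin{align*}
\Rem(S) &= \{\text{all components of $F_t \setminus S$ are infinite}\},\\
\Iso(S) &= \{\omega_e=0 \text{ for all $e$ touching } S\}.
\end{align*}
Note that $\Iso(S)$ implies $S \cap Z_t=\emptyset$.

\begin{lemma} \label{lem_modif}
Consider a discretized process.
\begin{enumerate}[(a)]
\item Let $\Pi$ be a finite set of edges of one component $K$ of $F_t$. If their clocks are raised above $t$, then every infinite component of $K \setminus \Pi$ is a component of the new $F_t$.
\item Suppose that $\Rem(S)$ holds. If the clocks of all edges touching $S$ are given values above $t$, then $Z_s$ becomes $Z_s \setminus S$ for all $s \leq t$, and the edges not touching $S$ keep their states up to time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we use induction over the multiples of $2^{-n}$. In (a), the removed edges lie in finite clusters until $K$ freezes. So the sets frozen earlier are unchanged, and when $K$ would have frozen, the open graph is the old one without $\Pi$. In (b), if the claim holds before time $s$, then the open graph at time $s$ is the old one with the vertices of $S$ isolated. Its infinite clusters are the components of $F_s \setminus S$, which are all infinite because $F_s$ is a union of components of $F_t$.
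\end{proof}

These modifications have a bounded cost. Suppose that giving any values above $t$ to the clocks of $k$ fixed edges maps an event $E$ into an event $E'$. Since $\tau_e>t$ has conditional probability at least $1-t$ given $\sigma$,
\begin{equation} \label{cost}
\PP_n(E') \geq (1-t)^k \, \PP_n(E).
\end{equation}

\section{Proofs of Proposition \ref{prop_ends} and Theorems \ref{thm_plane} and \ref{thm_lattice}}

\subsection{Proof of Proposition \ref{prop_ends}}

Fix $t \in \DD$. By (i), it is enough to show that $F_t$ has no two-ended component. We call an edge of $F_t$ a \emph{bridge} if removing it splits its component into two infinite parts.

We first show that if two-ended components occur with positive probability, then so do bridges. A minimal set of edges separating the two ends splits the component into exactly two parts. So there are a finite set $\Pi$ of edges, a division of their endpoints into two sides, and $r \geq 1$, such that the following has probability $c>0$:
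\begin{itemize}
\item $\Pi \subseteq F_t$, and each edge of $\Pi$ joins the two sides,
\item each side is connected in $F_t \setminus \Pi$ within $B(r)$,
\item for every $\rho>r$, both sides are connected to the complement of $B(\rho)$ in $F_t \setminus \Pi$, but not to each other within $B(\rho)$.
\end{itemize}
For a fixed $\rho$ this is a local event. Choose $e_0 \in \Pi$, and in the discretized process raise the clocks of $\Pi \setminus \{e_0\}$ above $t$. The cluster stays connected, so it is still frozen, by Lemma \ref{lem_modif}(a). Now use \eqref{cost}, and let $n \to \infty$ and then $\rho \to \infty$. We find that $e_0$ is a bridge with $\PP$-probability at least $c(1-t)^{|\Pi|}$.

It remains to exclude bridges. In a two-ended component, the bridges are linearly ordered, with finitely many vertices between any two. There is no last bridge in either direction, since all the vertices beyond it could send it a unit mass. For a bridge $e$, let $v_k(e)$ be the number of vertices between the $k$th bridges on its two sides. A vertex is counted in $v_k(e)$ for at most $2k$ bridges $e$, so
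$$\EE \Big[ \sum_{e \ni 0} v_k(e) \Big] \leq 4k,$$
where the sum is over bridges. By Fatou's lemma, $\liminf_k v_k(e)/k<\infty$ a.s. As $v_k(e)$ increases with $k$, it follows that $\sum_k 1/v_k(e)=\infty$.

Suppose that $e_0$ is a bridge with probability $2c>0$. For every $\Lambda$, we then have a local event $E_\Lambda$ with $\PP(E_\Lambda) \geq c$, on which $e_0 \in F_t$ and each endpoint $x$ of $e_0$ has the following property. There are distinct edges $e_1,\ldots,e_k$ such that the components of $x$ in the graphs $F_t \setminus \{e_0,e_i\}$ are finite, and the reciprocals of their sizes add up to at least $\Lambda$.

In the discretized process, define for $x \in Z_t$
$$\Sigma(x)=\sum_{e \in F_t} \frac{1}{|K_e(x)|},$$
where $K_e(x)$ is the component of $x$ in $F_t \setminus \{e\}$ and $1/\infty=0$. Set $\Sigma(x)=0$ for $x \notin Z_t$. Each edge contributes a total of at most $1$ to these sums, so $\EE_n[\Sigma(0)] \leq d$. On $E_\Lambda$, at least one endpoint $x$ of $e_0$ is in an infinite component of $F_t \setminus \{e_0\}$. If we raise the clock of $e_0$ above $t$, then $\Sigma(x) \geq \Lambda$, by Lemma \ref{lem_modif}(a). Hence $(1-t)\PP_n(E_\Lambda) \leq 2d/\Lambda$. Letting $n \to \infty$ and then $\Lambda \to \infty$ gives a contradiction. \qed

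\subsection{Finite energy}

We now deduce that removing a few vertices from the frozen clusters only detaches small pieces, uniformly in $n$.

\begin{lemma} \label{lem_small}
For every finite set $S$ and every $\eta>0$, there is $r$ such that for all large $n$, with $\PP_n$-probability at least $1-\eta$, all finite components of $F_t \setminus S$ are contained in $B(r)$.
\end{lemma}

\begin{proof}
Let $B(r)$ contain $S$ and its neighbors. Call a neighbor of $S$ \emph{long} if it is connected in $F_t \setminus S$ to the complement of $B(r)$. Let $E$ be the local event that any two long vertices connected in $F_t$ within $B(r)$ are also connected in $F_t \setminus S$ within $B(\rho)$. For $r$ large, with high $\PP$-probability all long vertices are in infinite components of $F_t \setminus S$. By Proposition \ref{prop_ends}, we can thus choose $r$ and then $\rho$ so that $\PP(E)>1-\eta$.

Suppose that $E$ holds in the discretized process, and let $K$ be a component of $F_t \setminus S$ not contained in $B(r)$. If $K$ is not adjacent to $S$, it is infinite. Otherwise, follow an infinite self-avoiding path of $F_t$ from a long vertex of $K$. Among its excursions outside $S$, consider those whose component is not contained in $B(r)$. Between two consecutive ones the path stays in $B(r)$, so by $E$ they lie in the same component. The last one is infinite, and therefore so is $K$.
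\end{proof}

\begin{lemma} \label{lem_release}
Let $S$ be finite, and let $E$ be an event that depends only on $\sigma$, on $Z_t \setminus S$, and on the states in $\xi_t$ of the edges not touching $S$. Then
$$\PP(E \cap \Rem(S)) \leq (1-t)^{-2d|S|} \, \PP(E \cap \Iso(S)).$$
\end{lemma}

\begin{proof}
Under $\PP_n$, this follows from Lemma \ref{lem_modif}(b) and \eqref{cost}. The event $\Rem(S)$ is contained in the local event that $F_t \setminus S$ has no finite component inside $B(r)$. By Lemma \ref{lem_small}, the two differ by an arbitrarily small $\PP_n$-probability when $r$ and $n$ are large. Thus, for local $E$,
\begin{equation} \label{rem_limit}
\PP(E \cap \Rem(S)) \leq \liminf_{n \to \infty} \PP_n(E \cap \Rem(S)).
\end{equation}
This proves the inequality for local $E$, and the monotone class theorem extends it to all $E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_plane}}

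The argument is in the spirit of \cite{BK2}. Let $F$ be the union of the frozen clusters, and let $F^*$ consist of the dual edges that cross no edge of $F$.

We claim that $F^*$ has at most one infinite component. Two such components would lie on the two sides of a bi-infinite self-avoiding path $\gamma$ in $F$. Take a box that meets $\gamma$ and both components, and a larger box containing the part of $\gamma$ between its first and last visits to the first box. By Proposition \ref{prop_ends}, the past and the future of $\gamma$ are joined in $F$ outside the larger box, and we may take the joining path to lie on one side of $\gamma$. Together with $\gamma$ it forms a circuit around a vertex of the dual component on that side. This component is then finite, which proves the claim.

Suppose now that there are three frozen clusters, and take a box that meets all three. Choose in each of them a ray starting on the boundary of the box and staying outside it. The rays divide the outside of the box into three sectors. No path of $F$ joins two of the rays, so by duality each sector contains an infinite path of $F^*$. These three paths belong to the same component of $F^*$, which then has at least three ends. Since $F^*$ is translation-invariant, this contradicts (i). \qed

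\subsection{Proof of Theorem \ref{thm_lattice}}

Suppose that the statement fails. Then there are vertices $x$, $y$ and times $t<t'$ in $\DD$ such that, with positive probability, $C_t(x)$ is infinite, $x \notin Z_{t'}$, and $y \in Z_{t'} \setminus Z_t$. Take a path $\gamma$ from $x$ to $y$, and let $S$ be the union of $\gamma$ and the finite components of $F_{t'} \setminus \gamma$. This set is finite and connected, and $\Rem(S)$ holds at time $t'$. The cluster of $y$ contains a neighbor $y'$ of $S$, and some infinite component of $C_t(x) \setminus S$ contains a neighbor $x'$ of $S$.

We may fix $S$, $x'$ and $y'$ so that all this still has positive probability. By \eqref{rem_limit}, there is $c>0$ such that for every $M$ and all large $n$, the following has $\PP_n$-probability at least $c$:
\begin{itemize}
\item $\Rem(S)$ holds at time $t'$,
\item $y' \in Z_{t'} \setminus Z_t$ and $x' \notin Z_{t'}$,
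\item the cluster of $x'$ in $A_t \setminus S$ has at least $M$ vertices.
\end{itemize}
On this event, give values above $t'$ to all clocks touching $S$. By Lemma \ref{lem_modif}(b), $y'$ still freezes at the same time $s \in (t,t']$, and the cluster $K$ of $x'$ at time $s$ is finite, with $|K| \geq M$. Next, lower below $t$ the clocks of a fixed path from $x'$ to $y'$ through $S$. Before time $s$ this path only joins finite clusters, so the frozen sets do not change. At time $s$, the set $K$ freezes together with $y'$, and it is then a finite component of $F_{t'} \setminus S$.

The cost of these changes depends only on $S$, $t$ and $t'$. As $M$ is arbitrary, this contradicts Lemma \ref{lem_small}. \qed

\section{Proof of Theorem \ref{thm_main}}

\subsection{The graph}

We may assume that $p_c+\epsilon<1$. Choose $\delta \in (0,\epsilon/2)$ and $t_0,t_1 \in \DD$ with
$$p_c<t_0<\frac{p_c}{1-\delta}<t_1<p_c+\epsilon.$$
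Let $L$ and $c_0$ be given by Lemma \ref{lem_box} for $p=t_0$. Choose $R>8L/\epsilon$ so large that a slab of thickness $R-2L$ percolates at the parameter $(1-\delta)t_1$.

We first draw a planar picture. For $j \geq 8$, set
$$\ell_j=2^{j^2}, \qquad b_j=\ell_j/\ell_{j-1}=2^{2j-1}, \qquad n_j=2^{\lfloor j^2/2 \rfloor}.$$
Note that $b_j$ and $C^j$ are $\ell_j^{o(1)}$, for any constant $C$. We tile $\Z^2$ by nested \emph{$j$-blocks}, which are squares of side $\ell_j$. The \emph{direction} of level $j$ is the first coordinate direction for even $j$, and the second for odd $j$. A $j$-block is a $b_j \times b_j$ array of $(j-1)$-blocks. The $b_j$ rows of this array that are parallel to the direction of level $j$ are its \emph{strips}. The first of the $b_j$ perpendicular rows is its \emph{margin}. Within a strip, the margins of the $(j-1)$-blocks line up to form a band of length $\ell_j$ and width $\ell_{j-2}$.

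For $j \geq 10$, a $j$-block is \emph{alive} if it is not contained in the margin of any block of higher level. In the band of each strip of an alive $j$-block, we place $n_j$ disjoint rectangles of length $\ell_j$ and width $j^2$. They fit because $n_j j^2 \leq \ell_{j-2}$, and we call them the \emph{family} of the strip. The picture has two properties.
\begin{itemize}
\item Rectangles of levels $j$ and $k \geq j+2$ are disjoint. Indeed, the latter lie in margins of $(k-1)$-blocks, which alive $j$-blocks avoid.
\item If $j \geq 11$ and $B$ is an alive $(j-1)$-block, then the $j$-block containing $B$ is alive. Every rectangle of level $j-1$ in $B$ crosses every rectangle in the family of the strip containing $B$.
\end{itemize}

We now turn each rectangle $Q$ of level $j$ into a \emph{lane}
$$\big\{x \in \Z^d : (\lfloor x_1/L \rfloor,\lfloor x_2/L \rfloor) \in Q, \ \lfloor x_3/L \rfloor=(j \bmod 2), \ 0 \leq x_4,\ldots,x_d<L\big\},$$
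and we repeat the result with period $R$ in the coordinates $x_3,\ldots,x_d$. The lanes are disjoint. The vertices in no lane form the \emph{bulk}. For each crossing of a rectangle of level $j-1$ with one of level $j$ as above, we select one edge joining the two lanes, and call it a \emph{gate} of level $j$. For each lane of level $10$, we select one edge joining it to a bulk vertex directly below it in the third direction. This edge is a gate of level $10$, and the bulk vertex is the \emph{port} of the lane. All choices follow a fixed translation-covariant rule.

The environment $\sigma$ specifies the position of the whole picture. It is uniform in the inverse limit of the groups $(\Z/L\ell_j\Z)^2 \times (\Z/R\Z)^{d-2}$. We set
$$q_e=\begin{cases} 1-\delta & \text{if both endpoints of $e$ are in the bulk,}\\ 1 & \text{if both endpoints are in the same lane,}\\ \pi_j & \text{if $e$ is a gate of level $j$,}\\ 0 & \text{otherwise.}\end{cases}$$
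Here $\pi_j=1/(8b_jb_{j-1}n_{j-1})$ for $j \geq 11$, and $\pi_{10} \in (0,1/8]$ is chosen so that $\pi_{10}\,\chi((1-\delta)t_0)<1$.

An edge is missing from $\Gamma$ with probability at most $\delta+4L/R<\epsilon$. The pair $(\sigma,\tau)$ is ergodic. It is also ergodic under translations in the first two coordinates, once the position in the others is fixed. A lane of level $j$ has $n_{j+1}$ gates of level $j+1$, and at most $b_jb_{j-1}n_{j-1}$ gates of level $j$ (only one if $j=10$). Hence,
\begin{equation} \label{quarter}
\text{the sum of $q_e$ over the gates of any lane is at most $1/4$.}
\end{equation}

\begin{definition}
Let $t \leq 1$. A lane is \emph{idle} at time $t$ if all its gates have clocks larger than $t$. A port is \emph{good} at time $t$ if its lane is idle and if, for every $j \geq 11$, at least half of the lanes are idle in the family of the level-$j$ strip containing that lane.
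\end{definition}

A port that is good at time $1$ is good at all times. An idle lane contains no vertex of $Z_t$, since it meets no infinite $\omega$-cluster.

\begin{lemma} \label{lem_graph}
Almost surely:
\begin{enumerate}[(a)]
\item each lane is joined to only finitely many lanes through gates of $\Gamma$ and other lanes,
\item the edges with clocks at most $t_0$ form no infinite cluster,
\item every bulk vertex is joined, by a path of $\Z^d$ in the bulk, to a port that is good at time $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{quarter}, the expected number of chains of $k$ distinct gates of $\Gamma$ starting from a given lane is at most $4^{-k}$. This gives (a).

An infinite self-avoiding path as in (b) would thus make infinitely many excursions from the bulk. Each of them consists of a gate of level $10$ followed by a chain of other gates, and it is preceded by a connection in the bulk. By the van den Berg--Kesten inequality, a path from a given bulk vertex with $m$ excursions exists with probability at most $(\pi_{10}\,\chi((1-\delta)t_0))^m$, which tends to $0$.

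For (c), every bulk vertex is joined by a segment in the third direction, within the bulk, to one of the slabs of thickness $R-2L$ that separate the periodic copies of the lanes. Such a slab lies in the bulk. A given $10$-block is alive with probability $\prod_{j>10}(1-1/b_j)>0$. The lanes of a family have disjoint sets of gates, so they are idle independently, each with probability at least $3/4$. By Hoeffding's inequality, a port is good at time $1$ with probability at least $3/4-\sum_{j \geq 11} e^{-n_j/8}>0$. By ergodicity, every slab contains such a port.
\end{proof}

\subsection{The cluster of a good port}

In this section $t \in \DD$ is fixed, with $t \geq t_0$, and ``idle'' and ``good'' refer to time $t$.

\begin{proposition} \label{prop_port}
Let $\mu$ be the law of $\xi_t$ under $\PP_n$, or under $\PP$ conditioned on an invariant event of $\xi_t$. Assume that all the sets $C_t(x)$ are $\mu$-a.s.\ finite. Then for all $V \geq 1$,
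$$\mu\big(0 \text{ is a good port and } |C_t(0)| \geq V\big) \leq C V^{-1/50},$$
where $C$ depends only on $d$ and on the parameters of $\Gamma$.
\end{proposition}

\begin{proof}
Expectations are under $\mu$, and ``cluster'' means one of the sets $C_t(x)$. Fix $V$ and a level $J \geq 12$. Let $\mathcal{G}$ be the set of gates of level $J$ that do not touch $Z_t$. We call $e \in \mathcal{G}$ \emph{pivotal} if it is open and its removal splits its cluster into two parts with at least $V$ vertices each. We bound from both sides the expected number $D$ of pivotal gates per unit volume.

\medskip
\emph{Upper bound.} This is the two-ghost argument. Let $p=\pi_J t$ and $\phi(k)=\min(k/V,1)$. For $e \in \mathcal{G}$, let $\Phi_e$ be the sum of $\phi(|K|)$ over the one or two clusters $K$ that $e$ touches. Since $\phi$ is subadditive, opening $e$ does not increase $\Phi_e$, and it decreases $\Phi_e$ by $1$ if it makes $e$ pivotal. By the Markov property, given $\sigma$ and $Z_t$,
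$$\EE[(p-\omega_e)\Phi_e] \geq (1-p)\,\mu(e \text{ is pivotal}).$$
Let $M(K)$ be the sum of $p-\omega_e$ over the gates $e \in \mathcal{G}$ touching $K$. Set $h=b_Jn_J/\ell_J^2$, and give each vertex the weight
$$a(x)=h+p\,\mathbf{1}\{x \text{ is an endpoint of a gate of level } J\}.$$
A $J$-block has at most $b_Jn_J$ lanes of level $J$ in each periodic copy, so $\EE[a(0)] \leq 2h$ by \eqref{quarter}. We write $a(K)$ for the total weight of $K$. We sum the inequality above over $e$, and distribute the contribution $\phi(|K|)M(K)$ of each cluster among its vertices in proportion to their weights. With $K=C_t(0)$, and using $a(K) \geq h|K|$, this gives
$$\frac{D}{2} \leq \EE\Big[a(0)\,\frac{\phi(|K|)\,|M(K)|}{a(K)} ; 0 \notin Z_t\Big] \leq \EE\Big[a(0)\,\frac{|M(K)|}{\max(a(K),hV)} ; 0 \notin Z_t\Big].$$
Condition on $\sigma$ and $Z_t$, and explore $K$ edge by edge. Then $M(K)$ is the final value of a martingale whose increments have variance at most $p$ at the gates of $\mathcal{G}$, and vanish elsewhere. At most $a(K)/p$ such gates are revealed. Stopping after $\lfloor \lambda/p \rfloor$ of them shows that $|M(K)|\,\mathbf{1}\{a(K) \leq \lambda\}$ has conditional expectation at most $\sqrt{\lambda}$. We apply this with $\lambda=2^{k+1}hV$, $k \geq 0$, and obtain
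\begin{equation} \label{upper}
D \leq 4h \sum_{k \geq 0} \frac{\sqrt{2^{k+1}hV}}{2^k hV} \leq 20\sqrt{h/V}=V^{-1/2}\,\ell_J^{-3/4+o(1)}.
\end{equation}

\medskip
\emph{Lower bound.} We tile $\Z^d$ by \emph{cells}, one for each strip of level $J$ in each periodic copy, so that a cell contains the lanes and ports of its strip. The volume of a cell is $v=L^2R^{d-2}\ell_J\ell_{J-1}=\ell_J^{2+o(1)}$. Call a vertex \emph{marked} if it is a good port whose cluster has size in $[V,2V)$, and let $f=\mu(0 \text{ is marked})$. The number $X$ of marked vertices in the cell of the origin has mean $fv$. Consider the ordered pairs $(u,u')$ of marked vertices lying in the same cell and in different clusters. Their expected number per unit volume is at least
\begin{equation} \label{pairs}
\EE[X(X-2V)]/v \geq f^2v-2V.
\end{equation}

A \emph{route} from $u$ to $u'$ is a sequence of distinct lanes of levels
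$$10,11,\ldots,J-1,J,J-1,\ldots,11,10.$$
It begins with the lane of $u$ and ends with the lane of $u'$. On the way up it uses the families of the strips containing $u$, and on the way down those of the strips containing $u'$. Consecutive lanes are joined by gates. Counting the gates at $u$ and $u'$, a route has two gates of each level $10,\ldots,J$. Since $u$ and $u'$ are good, the number of routes made of idle lanes is at least
$$\frac{n_J}{2} \prod_{j=11}^{J-1} \Big(\frac{n_j}{4}\Big)^2.$$

Fix $\sigma$, $u$, $u'$ and a route, and let $E$ be the event that $(u,u')$ is a pair as above and all lanes of the route are idle. On $E$, the route avoids $Z_t$, and the edges inside its lanes have no influence on $E$. Let $E'$ be obtained from $E$ by opening the gates of the route, and requiring that the two gates of each lane be connected inside that lane. By the Markov property and Lemma \ref{lem_box},
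$$\mu(E' \mid \sigma) \geq c_0^{2J} \prod_{j=10}^{J} (\pi_j t_0)^2 \; \mu(E \mid \sigma).$$
On $E'$, the gate of level $J$ on the side of $u$ is pivotal. Moreover, each lane of the route has exactly two open gates. So the configuration and this pivotal gate determine the route, as well as $u$ and $u'$. Summing over pairs and routes, and using \eqref{pairs}, we get $D \geq W(f^2v-2V)$, where for some constant $c>0$,
$$W=\frac{c^J}{n_J} \prod_{j=11}^{J} (\pi_jn_j)^2.$$
The product telescopes:
$$\prod_{j=11}^J \pi_jn_j=8^{10-J}\,\frac{n_J}{n_{10}}\,\frac{\ell_{10}\ell_9}{\ell_J\ell_{J-1}}=\ell_J^{-3/2+o(1)}.$$
Hence $W=\ell_J^{-7/2+o(1)}$.

\medskip
Comparing with \eqref{upper}, we find
$$f^2 \leq V\ell_J^{-2+o(1)}+V^{-1/2}\ell_J^{3/4+o(1)}.$$
We choose the smallest $J \geq 12$ with $\ell_J \geq V^{3/5}$, so that $\ell_J=V^{3/5+o(1)}$. Then $f^2 \leq V^{-1/20+o(1)}$, uniformly in $t$ and $\mu$. Since all clusters are finite, the proposition follows by summing this bound on $f$ over $V,2V,4V,\ldots$
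\end{proof}

\subsection{End of the proof}

We now work under a limit process $\PP$. We first pass from good ports to arbitrary vertices.

\begin{lemma} \label{lem_transfer}
There are random variables $\beta_r$, decreasing to $0$ a.s.\ as $r \to \infty$, with the following property. For every $r$ and $t_*<1$, there is a constant $\Lambda$ such that a.s., for all $t \in \DD \cap [t_0,t_*]$ and all integers $V>|B(r)|$,
$$\dens\{x : |C_t(x)| \geq V\} \leq \beta_r+\Lambda \dens\{x : x \text{ is a good port at time } t, \ |C_t(x)| \geq V\}.$$
\end{lemma}

\begin{proof}
Let $F$ be the union of the frozen clusters. If $x$ is in the bulk, set $Y(x)=\{x\}$. Otherwise, consider the lanes joined to the lane of $x$ as in Lemma \ref{lem_graph}(a), and let $Y(x)$ be the set of ports attached to them by gates of $\Gamma$. We call $x$ \emph{$r$-regular} if these lanes and $Y(x)$ lie in $B(x,r)$, and if every $y \in Y(x)$ is joined to a port that is good at time $1$ by a path $\gamma$ in the bulk, such that $\gamma$ and all finite components of $F \setminus \gamma$ lie in $B(x,r)$. By Lemma \ref{lem_graph}, every vertex is a.s.\ $r$-regular for large $r$. So the density $\beta_r$ of the other vertices decreases to $0$ a.s.

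For a path $\gamma$ from $y$ to $u$ and a set $S$, both in $B(r)$, let $E_{\gamma,S}$ be the event that
\begin{itemize}
\item $\gamma$ lies in the bulk, $u$ is a good port at time $t$, and $|C_t(y)| \geq V$,
\item $\gamma \cap Z_t \subseteq S \subseteq Z_t$, and $\Rem(S)$ holds.
\end{itemize}
If $0$ is $r$-regular and $|C_t(0)| \geq V$, then $C_t(0)$ contains some $y \in Y(0)$, and one of these events holds. Indeed, we can take for $S$ the union of $\gamma \cap Z_t$ and the finite components of $F_t \setminus \gamma$.

Let $E$ be the event that $\gamma$ lies in the bulk, that $\gamma \setminus S$ avoids $Z_t$, that $u$ is a good port when all edges touching $S$ are counted as closed, and that the $\omega$-cluster of $y$ outside $Z_t \cup S$ has at least $V$ vertices. Then $E_{\gamma,S} \subseteq E \cap \Rem(S)$. On $E \cap \Iso(S)$, the whole path $\gamma$ avoids $Z_t$. Opening its edges changes no gate, so it makes $u$ a good port with $|C_t(u)| \geq V$.

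Let $H$ be an invariant event of $\xi_t$. By (iv), Lemma \ref{lem_release} and the Markov property,
\begin{align*}
\PP(E_{\gamma,S} \cap H) &\leq (1-t)^{-2d|S|}\,\PP(E \cap \Iso(S) \cap H)\\
&\leq (1-t)^{-2d|S|}\,((1-\delta)t_0)^{-|\gamma|}\,\PP(\{u \text{ is a good port}, \ |C_t(u)| \geq V\} \cap H).
\end{align*}
By invariance we can replace $u$ by $0$. As $H$ is arbitrary, the same inequality holds a.s.\ between the densities of the translates of the two events. It remains to sum over the finitely many pairs $(\gamma,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) Let $t \in \DD$, $t \geq t_0$. Proposition \ref{prop_port} applies to $\PP_n$, and the event in it is local. So its bound holds under $\PP$, and a.s.\ no good port has an infinite cluster $C_t$. Letting $V \to \infty$ and then $r \to \infty$ in Lemma \ref{lem_transfer}, we see that a.s.\ all the sets $C_t(x)$ are finite. By Lemma \ref{lem_graph}(b), $T(x)>t_0$ for all $x$. Any time smaller than $T(x)$ is therefore followed by such a $t<T(x)$. This proves \eqref{finite}, and hence \eqref{rule}.

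(ii) We can now apply Proposition \ref{prop_port} to $\PP$ conditioned on any invariant event of $\xi_t$. It follows that the last density in Lemma \ref{lem_transfer} is a.s.\ at most $CV^{-1/50}$. Let $t<t'$ belong to $\DD \cap [t_0,t_*]$. If $x \in Z_{t'} \setminus Z_t$, then the finite cluster $C_t(x)$ is touched by an edge with clock in $(t,t']$. There are at most $d(t'-t)$ such edges per unit volume, and each touches at most two clusters. Hence a.s., for all such $t$, $t'$ and all $V>|B(r)|$,
$$\dens(Z_{t'} \setminus Z_t) \leq \beta_r+\Lambda C V^{-1/50}+2dV(t'-t).$$
Choosing $r$, then $V$, then $t'-t$, we make the right-hand side arbitrarily small. Thus a.s., for every $s \in (t_0,1)$, the set $\{T=s\}$ has density zero and $\nu(\{s\})=0$. In particular, every frozen cluster has density zero.

Since $T>t_0$, we have $\nu([0,t_0])=0$. By the choice of $R$, the edges with clocks at most $t_1$ a.s.\ form an infinite cluster. So $Z_{t_1}$ is a.s.\ non-empty, as otherwise this cluster would contradict (i). An invariant random set that is a.s.\ non-empty has a.s.\ positive density. Hence $\nu([0,t_1])>0$, and infinitely many clusters freeze.

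(iii) The edges inside $\{T>s\}$ with clocks at most $s$ belong to $A_s$, so their clusters are finite by \eqref{finite}. All but countably many points $s$ of the support of $\nu$ are limits of freezing times from the right. For such an $s$ and any $s'>s$, some cluster freezes at a time in $(s,s']$. It is infinite, it lies in $\{T>s\}$, and its clocks are at most $s'$.
\end{proof}

\end{document}
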